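\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Abs}[1]{\partial_{\Omega}{#1}}
\newcommand{\dc}[1]{\lceil #1\rceil}
\newcommand{\uc}[1]{\lfloor #1\rfloor}
\newcommand{\TT}{T_{\aleph_1}}
\newcommand{\MA}{\mathrm{MA}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Undominated combs and rayless trees in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"urger and Kurkofka showed that a normally spanned vertex set $U$ lies in a rayless tree unless an undominated comb is attached to it. We prove a duality theorem for rayless trees that holds for all connected graphs and all vertex sets. There is just one further obstruction: an end $\omega$ such that every tree containing $U$ includes a subdivision of the $\aleph_1$-regular tree with all its rays in~$\omega$. The proof rests on a local-global principle: ends that can be avoided one at a time by trees containing $U$ can all be avoided by a single such tree.

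It follows that a graph with an end-faithful spanning tree has a rayless spanning tree if and only if all its rays are dominated. We also answer a question of B\"urger and Kurkofka about their normal rank, and we extend a theorem of Komj\'ath from infinitely connected graphs to all connected graphs.
\end{abstract}

\maketitle

\section{Introduction}

\noindent When is a given set $U$ of vertices of a connected graph $G$ contained in a rayless tree $T\subseteq G$? We answer this question by a duality theorem, that is, by two assertions that are \emph{complementary}: exactly one of them holds.

One obstruction is well known. A \emph{comb} consists of a ray, its \emph{spine}, and infinitely many disjoint, possibly trivial, finite paths that meet the spine exactly in their first vertices. It is \emph{attached to} $U$ if its \emph{teeth}, the last vertices of these paths, lie in~$U$. A vertex $v$ \emph{dominates} a ray $R$ if $G$ contains an infinite $v$--$(R-v)$ fan, and a comb is \emph{undominated} if no vertex dominates its spine. An undominated comb attached to $U$ forces a ray into every tree that contains~$U$.

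For countable $G$ and $U=V(G)$ there is no other obstruction, as Polat~\cite{Polat90} and \v{S}ir\'a\v{n}~\cite{Siran} proved. For uncountable graphs this fails, by examples of Seymour and Thomas~\cite{ST} and of Thomassen~\cite{Thomassen}. Write $\TT$ for the $\aleph_1$-regular tree.

\begin{theorem}[Seymour and Thomas {\cite[Theorem~1.6]{ST}}]\label{thm:ST}
There is an infinitely connected graph of order $2^{\aleph_0}$ in which every spanning tree contains a subdivided~$\TT$.
\end{theorem}

Later work has therefore looked for classes of graphs in which the duality survives. Polat~\cite{Polat97} proved it for $U=V(G)$ when $G$ contains no subdivided~$\TT$. The main result of B\"urger and Kurkofka in~\cite{BK3} proves it whenever $U$ is \emph{normally spanned}, that is, contained in a normal tree of~$G$. They deduced that $U$ lies in a rayless tree if and only if it is normally spanned in some subgraph all whose rays are dominated in that subgraph. In~\cite{BKrank} they covered the earlier results on spanning trees by proving the duality for $U=V(G)$ in all \emph{normally traceable} graphs, the connected graphs with a rayless tree-decomposition into normally spanned parts. This is the strongest such result in ZFC that we know of.

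Our main result makes no assumption on $G$ or $U$ beyond connectedness. It shows that the duality can fail only in the way it fails in Theorem~\ref{thm:ST}, and that one end is always to blame. A subdivided $\TT$ \emph{in} an end $\omega$ of $G$ is one all whose rays belong to~$\omega$.

\begin{mainresult}\label{main:duality}
For every connected graph $G$ and every set $U\subseteq V(G)$, the following assertions are complementary:
\begin{enumerate}
\item $G$ contains an undominated comb attached to $U$, or $G$ has an end $\omega$ such that every tree $T\subseteq G$ containing $U$ includes a subdivided $\TT$ in~$\omega$;
\item some rayless tree $T\subseteq G$ contains $U$.
\end{enumerate}
\end{mainresult}

\noindent The second obstruction in (i) is a property of an end, not a subgraph of~$G$, but it is often easy to rule out. For each end it suffices to exhibit one tree containing $U$ that has no subdivided $\TT$ in that end, and this tree may depend on the end. A normal tree has no two disjoint equivalent rays~\cite[Lemma~2.11]{BK1}, so Theorem~\ref{main:duality} implies the main result of~\cite{BK3}. Neither does an \emph{end-faithful} spanning tree, one that contains exactly one rooted ray from every end of~$G$.

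\begin{maincorollary}\label{main:endfaithful}
Suppose that a graph has an end-faithful spanning tree, or a spanning tree that contains no subdivided~$\TT$. Then it has a rayless spanning tree if and only if all its rays are dominated.
\end{maincorollary}

\noindent Normally traceable graphs have end-faithful spanning trees, and uncountable complete graphs show that the converse fails~\cite{BKrank}. So already Corollary~\ref{main:endfaithful} properly extends the theorem of~\cite{BKrank} on rayless spanning trees.

We derive Theorem~\ref{main:duality} from two results of independent interest. Say that a subgraph of $G$ \emph{avoids} an end if it contains no ray from that end. The first result is a local-global principle.

\begin{mainresult}\label{main:localglobal}
For every connected graph $G$ and every set $U\subseteq V(G)$ there is a tree $T\subseteq G$ that contains $U$ and avoids every end that is avoided by some tree in $G$ containing~$U$.
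\end{mainresult}

\noindent Polat~\cite{Polat01} gave partial answers to the general question of which numbers of disjoint rays, each feasible for its own end, can be realised by one spanning tree. Theorem~\ref{main:localglobal} says that the number zero can be realised at all ends where it is feasible. The second result determines which dominated ends can be avoided.

\begin{mainresult}\label{main:oneend}
For every connected graph $G$, every set $U\subseteq V(G)$ and every dominated end $\omega$ of $G$, the following assertions are complementary:
\begin{enumerate}
\item every tree $T\subseteq G$ containing $U$ includes a subdivided $\TT$ in~$\omega$;
\item some tree $T\subseteq G$ containing $U$ avoids~$\omega$.
\end{enumerate}
\end{mainresult}

\noindent In Theorems~\ref{main:duality} and~\ref{main:oneend} the cardinal $\aleph_1$ cannot be raised in ZFC, because under the continuum hypothesis the graph of Theorem~\ref{thm:ST} has order~$\aleph_1$.

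We give two further applications. B\"urger and Kurkofka asked in~\cite{BKrank} for a generalisation of their normal rank which, together with the domination of all ends, characterises the graphs with a rayless spanning tree. Theorem~\ref{thm:rank} provides one. Komj\'ath~\cite{Komjath} proved under $\MA(\kappa)$ that infinitely connected graphs of order at most $\kappa$ have rayless spanning trees. Theorem~\ref{thm:MA} extends this to all connected graphs, of any order, whose ends are dominated and have degree at most~$\kappa$.

Section~\ref{sec:tame} introduces the vertex sets with which all our proofs work. We prove Theorem~\ref{main:localglobal} in Section~\ref{sec:many} and Theorem~\ref{main:oneend} in Section~\ref{sec:one}. Section~\ref{sec:duality} contains the proof of Theorem~\ref{main:duality} and the applications. None of the earlier existence theorems for rayless trees is used.

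From now on, $G$ is a connected graph and $U\subseteq V(G)$. For terminology not explained here see~\cite{Diestel}.

\section{Trees that avoid ends}\label{sec:tame}

\noindent Let $\omega$ be an end of $G$; its rays are the \emph{$\omega$-rays}. For finite $X\subseteq V(G)$, we write $C(X,\omega)$ for the component of $G-X$ in which they have their tails. A vertex $v$ dominates the $\omega$-rays, or simply~$\omega$, if and only if $v\in C(X,\omega)$ for all finite $X$ with $v\notin X$. The end $\omega$ lies in the \emph{closure} of a vertex set $A$ if every $C(X,\omega)$ meets~$A$, or equivalently, if some comb attached to $A$ has its spine in~$\omega$. The set of these ends is denoted by~$\Abs{A}$. Thus an undominated comb is attached to $U$ if and only if $\Abs{U}$ contains an undominated end.

Neighbourhoods $N(\cdot)$ are always taken in~$G$. In a rooted tree, $\uc{t}$ is the up-closure of a vertex $t$ and $\dc{A}$ is the down-closure of a vertex set~$A$; we identify both with the subtrees they induce.

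\begin{lemma}[{\cite[Lemma~2.13]{BK1}}]\label{lem:cofinal}
If $T\subseteq G$ is a rooted tree and $A\subseteq V(T)$, then $\Abs{\dc{A}}=\Abs{A}$. In particular, every ray in $\dc{A}$ belongs to an end in $\Abs{A}$.
\end{lemma}

The \emph{star-comb lemma}~\cite[Lemma~8.2.2]{Diestel} says that, for every infinite vertex set $A$ in a connected graph, there is a comb attached to $A$ or a \emph{star attached to}~$A$, a subdivided infinite star with all its leaves in~$A$. Call $A$ \emph{concentrated} in $\omega$ if every $C(X,\omega)$ contains all but finitely many vertices of~$A$. In that case $\Abs{A}\subseteq\{\omega\}$, every comb attached to $A$ has its spine in~$\omega$, and the centre of every star attached to $A$ dominates~$\omega$.

Let $\Psi$ be a set of ends of~$G$. A subgraph \emph{avoids} $\Psi$ if it avoids every end in~$\Psi$. We call a vertex set \emph{$\Psi$-tame} if it is contained in a tree $T\subseteq G$ that avoids~$\Psi$, and we write \emph{$\omega$-tame} for $\{\omega\}$-tame. Finite sets and subsets of $\Psi$-tame sets are $\Psi$-tame. The $\Omega(G)$-tame sets are those that lie in a rayless tree.

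\begin{lemma}\label{lem:basic}
Let $\omega$ be an end of $G$.
\begin{enumerate}
\item If $\omega\notin\Abs{U}$, then $U$ is $\omega$-tame.
\item If $\omega\in\Abs{U}$ and $U$ is $\omega$-tame, then $\omega$ is dominated.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:cofinal} to $U$ in a rooted spanning tree of~$G$.

(ii) Take a comb attached to $U$ with spine in~$\omega$. Its set $A$ of teeth is concentrated in~$\omega$. A tree that contains $U$ and avoids $\omega$ has no comb attached to~$A$. So it has a star attached to $A$, whose centre dominates~$\omega$.
\end{proof}

We shall enlarge trees by the following operation.

\begin{lemma}\label{lem:attach}
Let $S\subseteq G$ be a tree and $F\subseteq G$ a forest each of whose components meets $S$ or sends an edge to~$S$. Then $S$ extends to a tree in $G$ with vertex set $V(S)\cup V(F)$ in which every ray has a tail in $S$ or in $F-V(S)$.
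\end{lemma}

\begin{proof}
Every component of $F-V(S)$ sends an edge to~$S$. Add each of these components to $S$, together with one such edge. A ray in the resulting tree uses at most two of the joining edges.
\end{proof}

The second part of the next lemma isolates an argument from~\cite[Section~6]{BKrank}.

\begin{lemma}\label{lem:tame}
Let $W\subseteq V(G)$ be $\Psi$-tame.
\begin{enumerate}
\item If $F\subseteq G$ is a forest that avoids $\Psi$ and each of whose components meets $W\cup N(W)$, then $W\cup V(F)$ is $\Psi$-tame. In particular, $W\cup N(W)$ is $\Psi$-tame, and so is the union of $W$ with any family of disjoint finite connected sets that each meet~$W$.
\item If $A\subseteq V(G)$ is such that $A\cap V(K)$ is $\Psi$-tame for every component $K$ of $G-W$, then $W\cup A$ is $\Psi$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:attach} to $F$ and a tree $S$ that contains $W$ and avoids~$\Psi$.

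(ii) We may assume that $W\neq\emptyset$. For every $K$ choose a tree $T_K$ that contains $A\cap V(K)$ and avoids~$\Psi$. After adding a finite path we may assume that $T_K$ meets~$W$. Then every component of the forest $T_K\cap K$ sends an edge to~$W$. These forests are disjoint, so (i) applies to their union.
\end{proof}

\section{Avoiding many ends at once}\label{sec:many}

\noindent In this section we prove Theorem~\ref{main:localglobal}. We have to show that if $U$ is $\omega$-tame for every end $\omega$ in some set~$\Psi$, then $U$ is $\Psi$-tame.

The trees that witness the assumption may overlap in any way. Our plan is to find one $\Psi$-tame set $W$ whose deletion leaves components in each of which only one end matters. Lemma~\ref{lem:tame}~(ii) then allows us to use a different tree in each component. To find $W$ we run a transfinite recursion modelled on the partition trees of Kurkofka and Pitz~\cite{KP}. At limit stages we use their \emph{envelopes}; we include a proof of the special case that we need.

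\begin{lemma}[cf.\ {\cite[Section~3]{KP}}]\label{lem:envelope}
For every end $\omega$ of $G$ there is a vertex set $M_\omega$ with $\Abs{M_\omega}\subseteq\{\omega\}$ that contains all vertices dominating $\omega$ and is such that every component of $G-M_\omega$ has finite neighbourhood.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be a maximal family of disjoint $\omega$-rays. Let $M_\omega$ consist of the vertices on these rays and the vertices dominating~$\omega$. For finite $X$, the component $C(X,\omega)$ contains all dominating vertices outside $X$, all rays in $\mathcal R$ that miss $X$, and a tail of each of the finitely many other rays in~$\mathcal R$. So $M_\omega$ is concentrated in~$\omega$.

Suppose that a component $K$ of $G-M_\omega$ has infinite neighbourhood. Add every vertex of $N(K)$ to $K$ with just one edge, and apply the star-comb lemma to $N(K)$ in this graph. We obtain a star attached to $M_\omega$ with centre in $K$, or a comb attached to $M_\omega$ whose spine has a tail in~$K$. So $K$ contains a vertex dominating $\omega$ or an $\omega$-ray. Both contradict the choice of~$M_\omega$.
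\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:mainstep}
Suppose that $U$ is $\omega$-tame for every $\omega\in\Psi$, and let $B\subseteq V(G)$ be $\Psi$-tame. Then there is a $\Psi$-tame set $U'$ such that every component of $G-U'$ that meets $U$ has finite neighbourhood and is disjoint from~$B$.
\end{lemma}

\begin{proof}
We define an increasing sequence of vertex sets $Z_\xi$, starting with $Z_0=\emptyset$ and taking unions at limits. Call a component $D$ of $G-Z_\xi$ \emph{active} if it meets $U$ and, in addition, meets $B$ or has infinite neighbourhood. If no component is active, we stop and put $Z:=Z_\xi$. Otherwise we obtain $Z_{\xi+1}$ from $Z_\xi$ by adding, for every active component~$D$, a set $A_D\subseteq V(D)$ chosen as follows.
\begin{enumerate}[label=(\alph*)]
\item If $N(D)$ is finite, then $A_D$ is a finite connected set that meets $B$ and contains a neighbour of every vertex in $N(D)$.
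\item If $N(D)$ is infinite, then $A_D:=V(D)\cap M_{\omega_D}$, where $\omega_D$ is an end that is dominated by every vertex in $N(D)$.
\end{enumerate}
In both cases every component of $D-A_D$ has finite neighbourhood. This is clear in~(a). In~(b) we have $N(D)\subseteq M_{\omega_D}$, so these components are components of $G-M_{\omega_D}$. It follows that $A_D$ is never empty, so the recursion terminates.

We have to show that the end $\omega_D$ in (b) exists. Let $D$ be an active component of $G-Z_\eta$ with $N(D)$ infinite. For $\xi\le\eta$ let $D_\xi$ be the component of $G-Z_\xi$ that includes~$D$. An inactive component remains an inactive component at all later stages, so every $D_\xi$ is active. Hence, for $\xi<\eta$, the graph $D_{\xi+1}$ is a component of $D_\xi-A_{D_\xi}$ and has finite neighbourhood. As $N(D_0)=\emptyset$, it follows that $\eta$ is a limit ordinal, and all the $D_{\xi+1}$ with $\xi<\eta$ are treated by rule~(a).

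Any two vertices $x,y\in N(D)$ lie in $Z_\xi$ for some $\xi<\eta$. Then they lie in $N(D_{\xi+n})$ for all integers $n\ge1$. Therefore:
\begin{equation}\label{eq:linked}
\text{$x$ and $y$ both have neighbours in each of the sets $A_{D_{\xi+n}}$ with $n\ge1$.}
\end{equation}
These sets are disjoint and connected, so no finite set of other vertices separates $x$ from~$y$. We can thus build, one path at a time, a ray through infinitely many vertices of $N(D)$. Let $\omega_D$ be its end. For finite $X$, all vertices of $N(D)\setminus X$ lie in one component of $G-X$, which must be $C(X,\omega_D)$. So they all dominate $\omega_D$, as required.

Let $W_0$ be the union of $B$ and all the sets $A_D$ chosen by rule~(a), and let $W:=W_0\cup N(W_0)$. The sets $A_D$ are pairwise disjoint, so $W$ is $\Psi$-tame by Lemma~\ref{lem:tame}~(i). By (a) and~\eqref{eq:linked}, we have $N(D)\subseteq W$ for every component $D$ that was active at some stage. This implies:
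\begin{equation}\label{eq:onepart}
\text{every component $K$ of $G-W$ meets at most one of the sets $A_D$.}
\end{equation}
Indeed, if $K$ meets $A_D$ then $K\subseteq D$, and $D$ is disjoint from all the other sets $A_{D'}$ that were chosen at the same or an earlier stage.

Let $\mathcal C$ be the set of components of $G-Z$ that meet~$U$. As they are inactive, they have finite neighbourhoods and are disjoint from~$B$. Put
\[
U':=(U\cap Z)\cup\bigcup_{C\in\mathcal C}N(C)\;\subseteq\; Z .
\]
The components of $G-U'$ that meet $U$ are precisely those in~$\mathcal C$. It remains to show that $U'$ is $\Psi$-tame.

First, $U'$ is $\omega$-tame for every single $\omega\in\Psi$. To see this, choose in every $C\in\mathcal C$ a finite connected set that meets $U$ and contains a neighbour of every vertex in~$N(C)$. Let $U_1$ be the union of $U$ and these sets. By Lemma~\ref{lem:tame}~(i), both $U_1$ and $U_1\cup N(U_1)\supseteq U'$ are $\omega$-tame.

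Next, every set $U'\cap A_D$ is $\Psi$-tame. In case (a) it is finite. In case (b), choose a rooted tree that contains $U'$ and that avoids $\omega_D$ if $\omega_D\in\Psi$. By Lemmas~\ref{lem:cofinal} and~\ref{lem:envelope}, all rays in the down-closure of $U'\cap A_D$ in this tree belong to~$\omega_D$. So this down-closure avoids~$\Psi$.

By~\eqref{eq:onepart}, the set $U'$ meets every component of $G-W$ in a $\Psi$-tame set. Hence $U'$ is $\Psi$-tame by Lemma~\ref{lem:tame}~(ii).
\end{proof}

We now apply Lemma~\ref{lem:mainstep} to larger and larger balls. Breadth-first exhaustions have been used before to build rayless trees~\cite{BK3} and to single out the undominated ends~\cite{Pitz}.

\begin{proof}[Proof of Theorem~\ref{main:localglobal}]
We may assume that $U\ne\emptyset$. Let $\Psi$ be the set of all ends $\omega$ for which $U$ is $\omega$-tame. Fix a vertex $r$, and let $B_n$ be the set of vertices at distance at most $n$ from~$r$. By Lemma~\ref{lem:tame}~(i) and induction, every $B_n$ is $\Psi$-tame. Let $U_n$ be the set that Lemma~\ref{lem:mainstep} provides for $B=B_n$, and note that $U\cap B_n\subseteq U_n$. Choose a tree $S_n$ that contains $U_n\cup\{r\}$ and avoids~$\Psi$.

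Let $T_0:=S_0$, and obtain $T_{n+1}\supseteq T_n$ by applying Lemma~\ref{lem:attach} with $S=T_n$ and $F=S_{n+1}$. Then every $T_n$ is a tree that contains $U_n$ and avoids~$\Psi$. Their union is a tree that contains~$U$. Root it at~$r$, and let $T$ be the down-closure of $U$ in it.

Suppose that some ray $R\subseteq T$ belongs to an end $\omega\in\Psi$; we may assume that $R$ starts in~$r$. By Lemma~\ref{lem:cofinal} we have $\omega\in\Abs{U}$, so by Lemma~\ref{lem:basic}~(ii) some vertex $v$ dominates~$\omega$. Choose $n$ so that $B_n$ contains $v$ and all its neighbours. As $T_n$ avoids~$\omega$, some vertex $t$ of $R$ lies outside~$T_n$. Since $T_n$ is down-closed, the subtree $\uc{t}$ of $T$ is disjoint from $T_n$ and hence from~$U_n$. It contains a tail of $R$ and a vertex of~$U$. So the component $C$ of $G-U_n$ that includes it has finite neighbourhood and is disjoint from~$B_n$. But then $C=C(N(C),\omega)$ while $v$ lies neither in $C$ nor in $N(C)$. This contradicts the fact that $v$ dominates~$\omega$.
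\end{proof}

\section{Avoiding a dominated end}\label{sec:one}

\noindent In this section we prove Theorem~\ref{main:oneend}. We fix a dominated end $\omega$ of $G$ and abbreviate `$\omega$-tame' to `tame'. Our task is to show that a tree with no subdivided $\TT$ in $\omega$ has a tame vertex set. We do this first for trees with few disjoint $\omega$-rays, and then for all trees.

\subsection{Trees with few disjoint rays}

Recall that $\MA(\kappa)$ is the assertion that, for any $\kappa$ dense subsets of a partial order with the countable chain condition, some filter meets them all~\cite{Kunen}. The statement $\MA(\aleph_0)$ is a theorem of ZFC, and Theorem~\ref{main:oneend} needs only this case of the next lemma. The idea of using Martin's axiom to obtain rayless trees is Komj\'ath's~\cite{Komjath}.

\begin{lemma}\label{lem:few}
Let $\kappa$ be an infinite cardinal for which $\MA(\kappa)$ holds. If a tree $T\subseteq G$ contains no more than $\kappa$ disjoint $\omega$-rays, then $V(T)$ is tame. In particular, every countable vertex set is tame.
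\end{lemma}

\begin{proof}
Let $\mathcal R$ be a maximal family of disjoint $\omega$-rays in~$T$; we may assume that it is non-empty. Let $r$ be a vertex that dominates~$\omega$. Given a partial function $f$ from $V(G)$ to~$\N$, call a path $P$ \emph{$f$-good} if it starts in $r$, has some length $n\ge1$, and $f$ is defined and equal to $n$ on all vertices of $P-r$.

The finite partial functions from $V(G)$ to $\N$, ordered by reverse inclusion, satisfy the countable chain condition, by the $\Delta$-system lemma. For $R\in\mathcal R$ and $k\in\N$, consider the set of those $p$ for which some $p$-good path ends in a vertex of $R$ other than its first $k$ vertices. This set is dense: in an infinite $r$--$(R-r)$ fan, almost all paths $P$ end that late on $R$ and are such that $P-r$ misses the domain of a given finite function. By $\MA(\kappa)$, some filter meets all these dense sets. Its union is a partial function $f$ such that every $R\in\mathcal R$ contains the last vertices of $f$-good paths arbitrarily far out.

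Let $L_n$ be the union of $r$ and all $f$-good paths of length~$n$. Then $L_n$ has a spanning tree rooted at $r$ of height at most~$n$. These trees meet only in~$r$, so their union $S$ is a rayless tree. It meets every $R\in\mathcal R$ infinitely often, so all components of $R-V(S)$ are finite. By Lemma~\ref{lem:attach}, applied with $F=\bigcup\mathcal R$, it extends to a rayless tree $S'$ that contains all vertices of $\bigcup\mathcal R$. The forest $T-V(S')$ avoids~$\omega$, by the maximality of~$\mathcal R$. Applying Lemma~\ref{lem:attach} to $S'$ and $F=T$ now shows that $V(T)$ is tame.

The last assertion follows since every countable vertex set lies in a countable tree.
\end{proof}

\subsection{Trees without a subdivided \texorpdfstring{$\TT$}{T aleph 1}}

Throughout this subsection, $T\subseteq G$ is a rooted tree that contains no subdivided~$\TT$. We shall prove that $V(T)$ is tame. The proof is an induction on a rank, a version for trees of the rank that corresponds to Seymour and Thomas's structure theorem for graphs without a subdivided~$\TT$; see~\cite{STtrees} and~\cite[Section~3]{BKrank}.

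For ordinals $\beta$, let $V_\beta$ be the set of all $t\in T$ for which $\uc{t}\setminus\bigcup_{\gamma<\beta}V_\gamma$ is countable. These sets are up-closed and increase with~$\beta$. There is a $\beta$ with $V_\beta=\bigcup_{\gamma<\beta}V_\gamma$, and we claim that then $V_\beta=V(T)$. Otherwise $T-V_\beta$ is a rooted tree in which every up-closure is uncountable, and hence contains a vertex with uncountably many successors. Such a tree contains a subdivided~$\TT$.

So we may define the \emph{rank} $\rho(t)$ of $t\in T$ as the least $\beta$ with $t\in V_\beta$. If $s\le t$ then $\rho(s)\ge\rho(t)$, and only countably many vertices above a given vertex have the same rank as it. The maximal subtrees of $T$ on which $\rho$ is constant are therefore countable. We call them the \emph{pieces} of~$T$. The \emph{height} $h(A)$ of a vertex set or subgraph $A$ of $G$ is the least ordinal that exceeds the ranks of all vertices of $T$ in~$A$.

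Call a set $Z\subseteq V(G)$ \emph{saturated} if $Z\cap V(T)$ is non-empty, down-closed and a union of pieces. Unions of saturated sets are saturated. Every saturated set $Z$ has the following two properties.
\begin{enumerate}[label=(S\arabic*)]
\item If $s<t$ in $T$ with $s\in Z$ and $t\notin Z$, then $\rho(s)>\rho(t)$.
\item If $D$ is a component of $G-Z$, then every countable set $A\subseteq V(D)$ extends to a countable set $A'\subseteq V(D)$ for which $Z\cup A'$ is saturated.
\end{enumerate}
For (S1), note that otherwise $s$ and $t$ would lie in the same piece. For (S2), add to $A$ the pieces of all vertices in $\dc{A\cap V(T)}\setminus Z$. These pieces miss $Z$ and are joined to $A$ by paths in $T-Z$, so they lie in~$D$.

The next lemma provides the induction step.

\begin{lemma}\label{lem:reduce}
Let $Y$ be saturated and tame, and let $H$ be a component of $G-Y$ of height $\alpha>0$. Then there is a saturated tame set $Z\supseteq Y$ such that every component of $H-Z$ has height less than~$\alpha$.
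\end{lemma}

\begin{proof}
Call a subgraph of $H$ \emph{tall} if its height is~$\alpha$. We define an increasing sequence of saturated sets~$Z_\xi$, starting with $Z_0:=Y$ and taking unions at limits. If $H-Z_\xi$ has no tall component, we stop and put $Z:=Z_\xi$. Otherwise we choose a tall component $D_\xi$ of $H-Z_\xi$; it is also a component of $G-Z_\xi$. A \emph{patch} at stage $\xi$ is a finite connected set $P\subseteq V(D_\xi)$ that has a neighbour $y\in Z_\xi\cap V(T)$ with $\rho(y)\ge h(P)$.

\medskip
\noindent\textbf{Claim.} \emph{There are a non-empty countable set $A_\xi\subseteq V(D_\xi)$ for which $Z_\xi\cup A_\xi$ is saturated, and a family of disjoint patches in $A_\xi$ that covers every vertex of $A_\xi$ with a neighbour in a tall component of $D_\xi-A_\xi$.}
\medskip

To prove the claim we construct non-empty countable sets $A^0\subseteq A^1\subseteq\cdots$ in $D_\xi$, with every $Z_\xi\cup A^n$ saturated, and let $A_\xi$ be their union. The set $A^0$ exists by~(S2). In step $n$ we consider a vertex $x_n\in A^n$, where the usual bookkeeping ensures that every vertex of $A_\xi$ is considered in some step. Let $F_n$ be the finite union of the patches selected in the earlier steps. If some patch contains $x_n$ and misses~$F_n$, we select one such patch and use (S2) to include it in~$A^{n+1}$. Otherwise we put $A^{n+1}:=A^n$.

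Suppose that $x=x_n$ has a neighbour in a tall component $D'$ of $D_\xi-A_\xi$, and that $x\notin F_n$. We have to show that some patch contains $x$ and misses~$F_n$. The finitely many vertices of $T$ in $F_n\cup\{x\}$ have rank less than~$\alpha$. Since $D'$ is tall, it contains a vertex $v_0$ of $T$ whose rank is at least as large as all of theirs. Let $Q$ be an $x$--$v_0$ path with $Q-x\subseteq D'$, and let $v$ have maximum rank among the vertices of $T$ on $Q-x$. Then
\begin{equation}\label{eq:maxrank}
\rho(v)\ge\rho(u)\quad\text{for all vertices $u$ of $T$ in $F_n\cup V(Q)$.}
\end{equation}
Let $y$ be the greatest vertex below $v$ in $T$ that lies in~$Z_\xi$, and let $Q'$ be the $v$--$y$ path in $T$ with $y$ deleted. Then $Q'\subseteq D_\xi$. By (S1), applied to $Z_\xi\cup A_\xi$, every vertex of $A_\xi$ on $Q'$ has rank greater than~$\rho(v)$. So $Q'$ misses $F_n$ by~\eqref{eq:maxrank}. The path $Q$ misses $F_n$ too, since $F_n\subseteq A_\xi\setminus\{x\}$. By (S1), applied to~$Z_\xi$, the rank of $y$ exceeds that of every vertex on~$Q'$, including~$v$. With~\eqref{eq:maxrank} this gives $\rho(y)\ge h(Q\cup Q')$. So $V(Q\cup Q')$ is a patch as required, and the claim is proved.

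\medskip
We put $Z_{\xi+1}:=Z_\xi\cup A_\xi$. As $A_\xi\neq\emptyset$, the recursion terminates. Its final set $Z$ is saturated, and $H-Z$ has no tall component. It remains to show that $Z$ is tame. Let $\mathcal P$ be the family of all patches selected at any stage; its members are disjoint. We first show that, for every stage~$\eta$,
\begin{equation}\label{eq:covered}
\text{every $x\in N(D_\eta)$ lies in $Y$ or in a patch selected before stage $\eta$.}
\end{equation}
If $x\notin Y$, then $x\in A_\xi$ for some $\xi<\eta$. The set $V(D_\eta)\cup\{x\}$ is connected and misses~$Z_\xi$, so it lies in~$D_\xi$. The component of $D_\xi-A_\xi$ that includes $D_\eta$ is tall and contains a neighbour of~$x$. Hence $x$ was covered at stage~$\xi$.

For every $P\in\mathcal P$ fix a spanning tree of $G[P]$ and an edge $e_P$ from $P$ to a vertex $y_P$ as in the definition of a patch. By~\eqref{eq:covered}, either $y_P\in Y$, or $y_P$ lies in a patch $P'\in\mathcal P$ from an earlier stage. In the second case we call $P'$ the \emph{parent} of~$P$ and note that
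\begin{equation}\label{eq:descent}
h(P')>\rho(y_P)\ge h(P).
\end{equation}
Let $F$ be the union of the spanning trees of the patches in $\mathcal P$ and the edges $e_P$ of those that have a parent. Each patch has at most one parent, and this comes from an earlier stage. So $F$ is a forest, and passing repeatedly from a patch to its parent leads after finitely many steps to a patch without a parent. In particular, every component of $F$ sends an edge to~$Y$. Since patches are finite, a ray in $F$ would yield an infinite sequence of patches, each the parent of the next. This is impossible by~\eqref{eq:descent}. Hence $W:=Y\cup V(F)$ is tame by Lemma~\ref{lem:tame}~(i).

Finally, let $K$ be a component of $G-W$. If $K$ meets some $A_\eta$, then $K\subseteq D_\eta$ by~\eqref{eq:covered}, so $K$ misses all $A_\xi$ with $\xi<\eta$. Thus $K$ meets at most one of the sets~$A_\xi$. Therefore $Z\cap V(K)$ is countable, and so it is tame by Lemma~\ref{lem:few}. By Lemma~\ref{lem:tame}~(ii), the set $Z$ is tame.
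\end{proof}

\begin{lemma}\label{lem:free}
The set $V(T)$ is tame.
\end{lemma}

\begin{proof}
We show by induction on $\alpha$ that $V(H)\cap V(T)$ is tame whenever $Y$ is saturated and tame and $H$ is a component of $G-Y$ of height~$\alpha$. For $\alpha=0$ this set is empty. For $\alpha>0$ let $Z$ be as in Lemma~\ref{lem:reduce}. Every component of $G-Z$ is disjoint from $H$ or is a component of $H-Z$, and in the latter case the induction hypothesis applies to it. So $V(H)\cap V(T)$ is tame by Lemma~\ref{lem:tame}~(ii).

Now let $Y$ be the vertex set of the piece that contains the root. It is saturated, and it is tame because it is countable. So $V(T)$ meets every component of $G-Y$ in a tame set, and Lemma~\ref{lem:tame}~(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:oneend}]
Clearly (i) and (ii) cannot both hold. Suppose that (i) fails, and let $T^*\subseteq G$ be a rooted tree that contains $U$ and has no subdivided $\TT$ in~$\omega$. We may assume that $T^*$ contains an $\omega$-ray. Let $T$ be the union of all $\omega$-rays in $T^*$ that start in the root.

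Every ray $R\subseteq T$ belongs to~$\omega$. Indeed, assume that $R$ starts in the root, and let $X\subseteq V(G)$ be finite. Choose $t\in R$ so that $\uc{t}$ misses~$X$. Then $\uc{t}$ is connected and contains both a tail of $R$ and an $\omega$-ray, so $R$ has a tail in $C(X,\omega)$.

It follows that $T$ contains no subdivided $\TT$ at all. By Lemma~\ref{lem:free}, some tree $S$ contains $V(T)$ and avoids~$\omega$. Every $\omega$-ray of $T^*$ has a tail in~$T$, so $T^*-V(S)$ avoids~$\omega$. Lemma~\ref{lem:attach}, applied to $S$ and $F=T^*$, yields a tree as in~(ii).
\end{proof}

\section{The duality theorem and its applications}\label{sec:duality}

\begin{proof}[Proof of Theorem~\ref{main:duality}]
Suppose that (ii) holds. Then every end in $\Abs{U}$ is dominated by Lemma~\ref{lem:basic}~(ii), and a rayless tree contains no subdivided~$\TT$. So (i) fails.

Conversely, suppose that (i) fails, and let $\omega$ be an end of~$G$. If $\omega\notin\Abs{U}$, then $U$ is $\omega$-tame by Lemma~\ref{lem:basic}~(i). Otherwise $\omega$ is dominated, and $U$ is $\omega$-tame by Theorem~\ref{main:oneend}. By Theorem~\ref{main:localglobal}, some tree contains $U$ and avoids all ends of~$G$. This tree is rayless.
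\end{proof}

\subsection{End-faithful spanning trees}

Halin~\cite{Halin} conjectured that all connected graphs have end-faithful spanning trees. The examples in~\cite{ST,Thomassen} refute this too, and Corollary~\ref{main:endfaithful} shows that this is no coincidence: every connected graph whose rays are dominated but which has no rayless spanning tree is a counterexample to Halin's conjecture.

\begin{proof}[Proof of Corollary~\ref{main:endfaithful}]
Neither type of spanning tree contains a subdivided $\TT$ in any end. Now apply Theorem~\ref{main:duality} with $U=V(G)$.
\end{proof}

In the other direction, a rayless spanning tree does not guarantee an end-faithful one. The same example shows that Theorem~\ref{main:localglobal} has no analogue for containing exactly one rooted ray from an end.

\begin{example}
Let $H$ be the graph from Theorem~\ref{thm:ST}, with one vertex chosen as its root. Start with a copy of~$H$. In each of countably many steps, attach at every non-root vertex $v$ of every copy from the previous step a new copy $H_v$, by identifying its root with~$v$. Let $G'$ be the resulting graph, and obtain $G$ by adding a vertex $a$ that is joined to all of~$G'$. Then $G$ has a spanning star. Moreover, every ray of $G'$ extends to a spanning tree of $G$ with just one end.

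Suppose that $T$ is an end-faithful spanning tree of~$G$, and put $F:=T-a$. The forest $F$ does not induce a spanning tree on any of the copies of~$H$, since such a tree would contain two disjoint equivalent rays. Paths in $G'$ between vertices of a copy stay in that copy. So every copy has a vertex that lies in a different component of $F$ than its root. We thus find vertices $v_0,v_1,\ldots$ such that $v_{n+1}\in H_{v_n}$ and $v_n,v_{n+1}$ lie in different components of~$F$, for all~$n$. Let $\omega$ be the end of a ray in $G'$ through all the~$v_n$. The components $C(\{a,v_n\},\omega)$ decrease and have empty intersection, so every $\omega$-ray in $G'$ contains almost all the~$v_n$. Hence $F$ avoids~$\omega$, and so does~$T$, a contradiction.
\end{example}

\subsection{A rank for graphs with rayless spanning trees}

In~\cite{BKrank}, a subgraph $H\subseteq G$ has \emph{normal rank} $0$ if $V(H)$ is normally spanned in~$G$. It has normal rank $\alpha>0$ if it has no smaller one and there is a set $X\subseteq V(H)$, normally spanned in~$G$, such that every component of $H-X$ has normal rank less than~$\alpha$. It is shown there that the normal rank does not increase when one passes to a subgraph of~$H$, and that $G$ has a normal rank if and only if it is normally traceable. The second problem at the end of~\cite{BKrank} asks for a more general rank that characterises the graphs with a rayless spanning tree among those whose ends are dominated.

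It is enough to allow arbitrary connected sets in place of components. Give a connected set $A\subseteq V(G)$ \emph{weak normal rank} $0$ if it is normally spanned in~$G$. Give it weak normal rank $\alpha>0$ if it has no smaller one and can be partitioned into a connected set $X$ that is normally spanned in $G$ and connected sets of weak normal rank less than $\alpha$ that each send an edge to~$X$. The weak normal rank of $G$ is that of~$V(G)$. Uncountable complete graphs, for instance, have weak normal rank~$1$.

We use Jung's theorem~\cite[Satz~6]{Jung} that a vertex set of a connected graph is normally spanned if and only if it is a countable union of sets $X_n$ with $\Abs{X_n}=\emptyset$.

\begin{theorem}\label{thm:rank}
Let $G$ be a connected graph.
\begin{enumerate}
\item If $G$ has a normal rank, then it has a weak normal rank.
\item $G$ has a rayless spanning tree if and only if all its ends are dominated and it has a weak normal rank.
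\end{enumerate}
\end{theorem}

\begin{proof}
(i) We show by induction on $\alpha$ that a connected set $A$ has a weak normal rank if $G[A]$ has normal rank~$\alpha$. The case $\alpha=0$ is trivial. For $\alpha>0$ let $X$ witness the normal rank, and let $X'$ be its down-closure in a rooted spanning tree of~$G[A]$. Then $X'$ is connected, and it is normally spanned by Jung's theorem and Lemma~\ref{lem:cofinal}. The components of $G[A]-X'$ have normal rank less than $\alpha$ and send edges to~$X'$, so the induction hypothesis completes the proof.

(ii) Suppose that $G$ has a rayless spanning tree, and root it. All ends are dominated by Lemma~\ref{lem:basic}~(ii). If the up-closures of all successors of a vertex $t$ have a weak normal rank, then so does $\uc{t}$, with $X=\{t\}$. Hence if $G$ had no weak normal rank, we could follow a ray upwards from the root.

For the converse it suffices, by Theorem~\ref{main:duality}, to show that every connected set $A$ with a weak normal rank is spanned by a tree that has no subdivided $\TT$ in any end of~$G$.

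We first note that no end $\omega$ has uncountably many disjoint rays inside a normally spanned set. Otherwise infinitely many of these rays would start in the same set $X_n$ from Jung's theorem. Every $C(Y,\omega)$, for finite $Y$, would include one of them, giving $\omega\in\Abs{X_n}$. Since a subdivided $\TT$ contains uncountably many disjoint rays, this settles the case of rank~$0$.

Now let $A$ have rank $\alpha>0$, witnessed by a partition into $X$ and sets~$A_i$. Take a spanning tree $T_X$ of $G[X]$ and, by induction, a suitable spanning tree $T_i$ of each~$G[A_i]$. Join every $T_i$ to $T_X$ by one edge. Suppose that the resulting tree contains a subdivision $S$ of $\TT$ in some end. Then $S\not\subseteq T_X$ by the previous paragraph, so $S$ meets some~$T_i$. Now $S\cap T_i$ is either $S$ or a component of $S$ minus one edge. In both cases it contains a subdivided $\TT$ in the same end, contrary to the choice of~$T_i$.
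\end{proof}

\subsection{Martin's axiom}

Theorem~\ref{main:localglobal} turns any sufficient condition for avoiding a single end into one for the existence of a rayless tree. With Lemma~\ref{lem:few} it yields the following extension of Komj\'ath's theorem.

\begin{theorem}\label{thm:MA}
Let $\kappa$ be an infinite cardinal for which $\MA(\kappa)$ holds, let $G$ be a connected graph and let $U\subseteq V(G)$. Suppose that $|U|\le\kappa$, or that no end of $G$ contains more than $\kappa$ disjoint rays. Then the following assertions are complementary:
\begin{enumerate}
\item $G$ contains an undominated comb attached to~$U$;
\item some rayless tree $T\subseteq G$ contains~$U$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}~(ii), the two assertions exclude each other. Suppose that (i) fails. Under either hypothesis, the down-closure of $U$ in a rooted spanning tree has no more than $\kappa$ disjoint rays in any end. So $U$ is $\omega$-tame for every $\omega\in\Abs{U}$ by Lemma~\ref{lem:few}, and for every other end by Lemma~\ref{lem:basic}~(i). Theorem~\ref{main:localglobal} gives~(ii).
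\end{proof}

\noindent Under Martin's axiom, then, every connected graph of order less than $2^{\aleph_0}$ whose rays are all dominated has a rayless spanning tree. By Theorem~\ref{thm:ST}, this bound is best possible.

\end{document}
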